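\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\mmm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn*}{Definition}
\newtheorem*{fact*}{Fact}
\theoremstyle{remark}
\newtheorem*{question*}{Question}

\begin{document}

\title[Completions not determined by degree-like functions]{On completions of affine space which are not determined by degree-like functions, and Hirzebruch's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
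\subjclass[2020]{32J05, 14R10, 14J30, 14M27}
\keywords{Completion, compactification, degree-like function, semidegree, Moishezon threefold, intermediate Jacobian}

\begin{abstract}
We study completions of affine space which do not come from filtrations of the polynomial ring. Our main result concerns Hirzebruch's problem on compactifications of $\cc^3$ with second Betti number one. We determine the birational type of the boundary and the Hodge structure on $H^3$ of all Moishezon solutions: the boundary is ruled over a double cover of $\pp^1$, every such curve occurs, and the intermediate Jacobians are exactly the Jacobians of these curves. In particular the third Betti number, which vanishes for every projective solution, takes every even value. We also answer Mondal's question whether $\aff^n$ has a projective completion which comes from no filtration. In characteristic zero there is a normal one iff $n\geq 2$, a smooth one iff $n\geq 3$, and a Fano one iff $n\geq 4$. It follows that every affine variety of dimension at least two has such a completion.
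\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an affine variety. Mondal \cite{mondal1} developed a dictionary between \emph{degree-like functions} (equivalently, filtrations) on the coordinate ring of $X$ and projective completions of $X$. Under this dictionary the irreducible components at infinity correspond to \emph{semidegrees}, i.e.\ to negatives of discrete valuations. The dictionary covers precisely those completions whose boundary supports an effective ample divisor. He exhibited a completion of an affine elliptic curve whose given polarization comes from no filtration, and left open the following
\begin{question*}
Is every projective completion of $\aff^n$ determined by a degree-like function?
\end{question*}
In this article we study the two ways in which a completion of $\aff^n$ can escape the dictionary. It may be projective, with several components at infinity no positive combination of which is ample. Or it may have only one component at infinity, so that it carries a single semidegree, and fail to be projective.

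The second case belongs to Problem 27 of Hirzebruch's list \cite{hirzebruch}, which asks for all compact complex manifolds $Z$ with $b_2(Z)=1$ that contain $\cc^n$ as the complement of an analytic subset $D$. The condition $b_2(Z)=1$ says that $D$ is irreducible. When $Z$ is K\"ahler and $D$ is smooth, $Z$ is the projective space \cite{li-zhou}; see also \cite{li-peternell}. For $n=3$ the projective solutions were classified through the work of Furushima, Nakayama, Peternell, Prokhorov and Schneider (see \cite{ps, furushima93}). They are $\pp^3$, the quadric, the quintic del Pezzo threefold $V_5$ and certain Fano threefolds $V_{22}$, and all of them have $b_3=0$. Non-projective Moishezon solutions exist as well and were studied by Furushima \cite{furushima-np}, but they have not been classified. We know of no earlier example with $b_3\neq 0$.

Our main result (theorems \ref{thm-structure} and \ref{thm-existence}) determines the third cohomology of the Moishezon solutions, up to torsion and with its Hodge structure. \emph{If $Z$ is a Moishezon compactification of $\cc^3$ with $b_2(Z)=1$, then its boundary is birational to $C\times\pp^1$, where $C$ is a double cover of $\pp^1$, and the intermediate Jacobian of $Z$ is the Jacobian of $C$. Conversely, every double cover $C$ of $\pp^1$ arises in this way, from a completion of the algebraic affine space $\aff^3$.} Thus the solutions of Hirzebruch's problem in dimension three have unbounded Betti numbers, and any classification of them has to contain the hyperelliptic curves of every genus. On the other hand, no other curve can occur. We do not classify the threefolds themselves, and we say nothing about solutions which are not Moishezon.

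We also answer the Question, in the negative and with sharp bounds on the dimension (theorem \ref{thm-answer}). Goodman \cite{goodman} proved that the boundary of an affine open subset of a smooth projective surface supports an effective ample divisor. An example of Zariski shows that this fails for threefolds in general (see \cite[Chapter II]{hart-ample}). We show that it already fails for $\aff^3$ inside a $\pp^2$-bundle over $\pp^1$; this example is elementary. In characteristic zero it also fails for $\aff^2$ inside a normal projective surface, and it follows that it fails for every affine variety of dimension at least two.

Several of our tools are classical. The study of the boundary through its topology and the adjunction formula goes back to \cite{ps, furushima-np}. Our construction is modelled on the double projection which links $V_{22}$ with $V_5$. We combine it with Hironaka's device of blowing up the branches of a singular curve one at a time \cite[Appendix B]{hart}. Non-projective threefolds with $b_2=1$ were obtained by blowing up a curve and contracting a ruled surface in \cite[Section 5.3]{kollar}. The obstruction in our surface example is a form of the Reiss relation.

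The plan of the article is as follows. Section \ref{sec-projective} treats projective completions: we give the examples in section \ref{subsec-examples} and answer the Question in section \ref{subsec-answer}. Section \ref{sec-hirzebruch}, which is independent of it, treats Hirzebruch's problem. We prove the restriction on the boundary in section \ref{subsec-structure}, prepare two local lemmas in section \ref{subsec-local}, and construct the new compactifications in section \ref{subsec-existence}.

\section{Projective Completions}\label{sec-projective}

\subsection{Definitions and Preliminaries}
In this section $\kk$ is an algebraically closed field of characteristic zero. A \emph{projective completion} of an affine variety $X$ is a projective variety $Z$ which contains $X$ as a dense open subset. We say that $Z$ \emph{comes from a filtration} if it is isomorphic, compatibly with the inclusion of $X$, to $\operatorname{Proj}\bigoplus_{d\geq 0}F_d$ for a complete filtration $\{F_d\}$ on $\kk[X]$ in the sense of \cite{mondal1}. We use only the following criterion (\cite[Section 1.1]{mondal1}, \cite[Section 1.2]{mondal2}).

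\begin{fact*}
$Z$ comes from a filtration iff $Z\setminus X$ is the support of an effective ample Cartier divisor.
\end{fact*}

We also need two theorems of Goodman (\cite{goodman}, \cite[Chapter II, Theorems 4.2 and 6.1]{hart-ample}).

\begin{thm*}[Goodman]
Let $Z$ be a projective completion of an affine variety $X$. Then some blow-up of $Z$ along a subscheme supported in $Z\setminus X$ comes from a filtration. If $Z$ is a smooth surface, then $Z$ itself comes from a filtration.
\end{thm*}

\subsection{Examples}\label{subsec-examples}

\begin{example}[Smooth completions]\label{ex-smooth}
Fix $n\geq 3$ and $a\geq 1$. Let $(\kk^*)^2$ act on the affine space with coordinates $x_1,x_2,z,y_1,\ldots,y_{n-1}$ with degrees
\[
\deg x_i=(1,0),\qquad \deg z=(1,a),\qquad \deg y_j=(0,1).
\]
Let $Z$ be the quotient of the open set where $(x_1,x_2,z)\neq 0$ and $y\neq 0$. It is a $\pp^2$-bundle over $\pp^{n-2}$, so it is smooth and projective of dimension $n$. Set
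\[
D_1:=V(x_1),\qquad D_2:=V(x_1y_1+x_2y_2).
\]
These are prime divisors of degrees $(1,0)$ and $(1,1)$, and the two degrees form a basis of $\zz^2$. Hence
\[
Z\setminus(D_1\cup D_2)\cong\{x_1=1,\ y_1=1-x_2y_2\}\cong\aff^n .
\]
Let $\Gamma$ be a line in the section $V(x_1,x_2)\cong\pp^{n-2}$. The coordinate $z$ vanishes nowhere on $\Gamma$, so the classes $(1,a)$ and $(0,1)$ have degrees $0$ and $1$ on $\Gamma$. Therefore
\[
D_1\cdot\Gamma=-a,\qquad D_2\cdot\Gamma=1-a\leq 0 .
\]
No effective divisor supported on the boundary is ample, and $Z$ does not come from a filtration. If $a\geq 2$, no non-zero effective divisor supported on the boundary is even nef. All of this holds in every characteristic.

Now let $a=1$ and $n\geq 4$. The class $(1,1)$ is globally generated and relatively ample over $\pp^{n-2}$. Hence $-K_Z=(3,n)=3(1,1)+(n-3)(0,1)$ is ample, and $Z$ is a Fano variety.
\end{example}

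\begin{example}[A normal surface]\label{ex-surface}
Consider the map $(f,g):\aff^2\to\aff^2$ given by
\[
f:=y(y-x)(y+x)-2x,\qquad g:=y(y-x)(y-2x)+4x-3y .
\]
With $t:=y(y-x)$ we have $2f+g=3y(t-1)$ and $f+2g=3(y-x)(t-2)$. Multiplying these identities shows that $t$ takes finitely many values on each fiber. Moreover $t$, $f$ and $g$ determine both $y$ and $y-x$. So $(f,g)$ is quasifinite. Let $Z$ be the normalization of $\pp^1\times\pp^1$, with coordinates $(f,g)$, in the field $\kk(x,y)$. By Zariski's main theorem $Z$ is a normal projective completion of $\aff^2$.

\begin{claim*}
$Z$ does not come from a filtration.
\end{claim*}

\begin{proof}
Let $\xi$ be an indeterminate and consider the semidegree
\[
\delta(h):=\deg_x h(x,-2x^{-1}+\xi x^{-2}).
\]
This substitution turns $f$ into $-\xi+O(x^{-1})$. Hence the center of the valuation $-\delta$ on $\pp^1\times\pp^1$, and therefore on $Z$, is a curve. Since $\delta(x)=1$, it follows that $\delta$ is the order of pole along a component of $Z\setminus\aff^2$.

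Assume that the boundary is the support of an effective ample Cartier divisor $B$. For large $N$, a general section of $\sheaf(NB)$ vanishes on no boundary component and at none of the finitely many points over $(\infty,\infty)$. Such a section is a polynomial $h$ with $\delta(h)>0$, and on every branch at infinity of the curve $h=0$, either $f$ or $g$ has no pole.

On such a branch the cubic part of $f$, respectively $g$, vanishes at the point at infinity in $\pp^2$. So the branch is $y=mx+\eta$, where $\eta$ is a Puiseux series in $x^{-1}$ of degree less than $1$. In the first case
\[
f=\eta(\lambda x^2+\alpha x\eta+\eta^2)-2x,\qquad (m,\lambda)\in\{(0,-1),(1,2),(-1,2)\},
\]
and in the second case
\[
g=\eta(\lambda x^2+\alpha x\eta+\eta^2-3)+(4-3m)x,\qquad (m,\lambda)\in\{(0,2),(1,-1),(2,2)\},
\]
for suitable constants $\alpha$. In each case we find first that $\eta$ has degree $-1$, and then that the branch has one of the forms
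\[
y=-2x^{-1}+O(x^{-2})\qquad\text{or}\qquad y=mx+x^{-1}+O(x^{-2}),\quad m\neq 0 .
\]
Thus $h$ is a constant times $\prod_j(y-y_j(x))$, with $w$ roots $y_j$ of the first form and $w'$ of the second. The sum of the roots is a polynomial in $x$, so its coefficient of $x^{-1}$ vanishes: $-2w+w'=0$. But after the substitution which defines $\delta$, the factor $y-y_j$ has degree $-2$ for a root of the first form, and degree $1$ for a root of the second. Hence $\delta(h)=-2w+w'=0$, a contradiction.
\end{proof}
\end{example}

\subsection{The Answer}\label{subsec-answer}

\begin{thm}\label{thm-answer}
$\aff^n$ has a projective completion which does not come from a filtration and which is
\begin{enumerate}
\item normal, iff $n\geq 2$;
\item smooth, iff $n\geq 3$;
\item smooth and Fano, iff $n\geq 4$.
\end{enumerate}
\end{thm}

\begin{proof}
Examples \ref{ex-smooth} and \ref{ex-surface} give existence. The case $n=1$ is trivial, and smooth surfaces are covered by Goodman's theorem.

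It remains to treat a smooth Fano threefold $Z$. By Goodman's theorem there is a birational morphism $\pi:Z'\to Z$, which is an isomorphism over $\aff^3$, such that $Z'$ is normal and $Z'\setminus\aff^3$ is the support of an effective ample divisor $A$. The support of $B:=\pi_*A$ is $Z\setminus\aff^3$, and $\pi^*B-A$ is effective and exceptional by the negativity lemma \cite[Lemma 3.39]{km}. By \cite{mori}, the cone of curves of $Z$ is spanned by finitely many rays, and the curves in each of these rays cover at least a surface. So each ray contains a curve $\Gamma$ which is not contained in the image of the exceptional locus of $\pi$. If $\Gamma'$ is its strict transform, then $B\cdot\Gamma\geq A\cdot\Gamma'>0$. Hence $B$ is ample.
\end{proof}

\begin{cor}
Every affine variety $X$ of dimension $n\geq 2$ has a projective completion which does not come from a filtration. It can be chosen normal if $X$ is normal.
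\end{cor}

\begin{proof}
Choose a finite surjection $X\to\aff^n$, and a normal completion $Z_0$ of $\aff^n$ as in theorem \ref{thm-answer}. By Zariski's main theorem, $X\to Z_0$ factors through a completion $Z$ of $X$ which is finite over $Z_0$, and which we may take to be normal if $X$ is. The preimage of $\aff^n$ in $Z$ is $X$. Suppose that $Z\setminus X$ is the support of an effective ample Cartier divisor. Its norm is an effective Cartier divisor with support $Z_0\setminus\aff^n$, and it is ample by \cite[6.5, 6.6]{ega}. This contradicts the choice of $Z_0$.
\end{proof}

\section{Hirzebruch's Problem}\label{sec-hirzebruch}

\subsection{Definitions and Preliminaries}
From now on we work over $\cc$. Let $Z$ be a compact complex manifold and $D\subset Z$ a nowhere dense analytic subset such that $Z\setminus D$ is biholomorphic to $\cc^3$. Then $D$ has pure dimension two. By duality $H_k(Z,D;\zz)\cong H^{6-k}(\cc^3,\zz)$ vanishes for $k\neq 6$. Hence $b_1(Z)=0$, the restriction maps
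\begin{equation}\label{eq-restriction}
H^k(Z,\zz)\to H^k(D,\zz),\qquad k\leq 4,
\end{equation}
are isomorphisms, and the components of $D$ form a basis of $H_4(Z,\zz)\cong H^2(Z,\zz)$.

\begin{defn*}
The pair $(Z,D)$ is a \emph{primitive compactification} of $\cc^3$ if $Z$ is Moishezon and $b_2(Z)=1$, or equivalently, if $Z$ is Moishezon and $D$ is irreducible.
\end{defn*}

Let $(Z,D)$ be primitive and set $L:=\sheaf_Z(D)$. The Hodge decomposition holds on $Z$, so $H^1(Z,\sheaf_Z)=H^2(Z,\sheaf_Z)=0$ and $\operatorname{Pic}Z=\zz L$. Write $K_Z=-rL$. A compact complex manifold which contains $\cc^3$ as an open subset has vanishing plurigenera \cite{kodaira}, so $r\geq 1$.

\begin{lemma}\label{lem-positive}
$L\cdot\Gamma>0$ for all but finitely many irreducible curves $\Gamma\subset Z$.
\end{lemma}

\begin{proof}
Choose a projective modification $Z'\to Z$. It is an isomorphism outside an analytic subset $N\subset Z$ of dimension at most one. Given $\Gamma\not\subset N$, take a hyperplane section of $Z'$ which passes through a point of $\Gamma\setminus N$ and does not contain the strict transform of $\Gamma$. Its image in $Z$ is a non-zero effective divisor, so it belongs to $|kL|$ for some $k>0$. It meets $\Gamma$ and does not contain it.
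\end{proof}

Let $\nu:S\to D$ be the minimal resolution of the normalization of $D$. The surface $S$ is smooth and Moishezon, hence projective. We also write $L$ for $\nu^*L$. The adjunction formula gives $\omega_D=(1-r)L|_D$, so that
\begin{equation}\label{eq-adjunction}
K_S=(1-r)L-\Delta .
\end{equation}
Here $-\Delta$ is locally the divisor of the pull-back of a generator of $\omega_D$. The divisor $\Delta$ is effective: along the curves which are not contracted by $\nu$ it is the conductor, and along the others this follows from the minimality of $S$ and the negativity lemma.

Let $\Sigma$ be the singular locus of $D$ and $\tilde\Sigma:=\nu^{-1}(\Sigma)$. The support of $\Delta$ lies in $\tilde\Sigma$.

\begin{lemma}\label{lem-coefficient}
Every irrational curve $c\subseteq\tilde\Sigma$ is a component of $\Delta$.
\end{lemma}

\begin{proof}
If $\nu(c)$ is a curve, then $D$ is not normal along $\nu(c)$, and $c$ lies in the conductor. If $\nu(c)$ is a point and $c$ is not a component of $\Delta$, then $c^2<0$ and $K_S\cdot c=-\Delta\cdot c\leq 0$, so that $c$ is rational.
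\end{proof}

Since $\nu$ is proper and is an isomorphism outside $\Sigma$, we have the Mayer--Vietoris sequence
\begin{equation}\label{eq-mv}
H^2(D)\to H^2(S)\oplus H^2(\Sigma)\to H^2(\tilde\Sigma)\to H^3(D)\to H^3(S)\to 0 .
\end{equation}
It is a sequence of mixed Hodge structures; see \cite{fujiki} for mixed Hodge theory on Moishezon spaces.

\subsection{The Structure of the Boundary}\label{subsec-structure}

\begin{thm}\label{thm-structure}
Let $(Z,D)$ be a primitive compactification of $\cc^3$. Then $D$ is birational to $C\times\pp^1$, where $C$ is a smooth projective curve with a morphism of degree two to $\pp^1$, and there is an isomorphism of Hodge structures
\[
H^3(Z,\zz)/\mathrm{torsion}\cong H^1(C,\zz)(-1).
\]
If $C$ has genus at least two, then $K_Z=-D$.
\end{thm}

\begin{proof}
At first we show that $S$ is ruled. The class of a holomorphic $2$-form on $S$ restricts to zero on $\tilde\Sigma$. By \eqref{eq-mv} and \eqref{eq-restriction} it is a multiple of $c_1(L)$, and hence it is zero. In particular $K_S$ is not trivial, so that either $r\geq 2$ or $\Delta\neq 0$. It follows from \eqref{eq-adjunction} and lemma \ref{lem-positive} that $K_S\cdot A<0$ for a general hyperplane section $A$ of $S$. Thus all plurigenera of $S$ vanish, and $S$ is birational to $C\times\pp^1$ for some curve $C$. Let $g$ be the genus of $C$.

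The group $H^3(D)\cong H^3(Z)$ is pure of weight three and $H^2(\tilde\Sigma)$ is pure of weight two. So by \eqref{eq-mv} the map $H^3(Z,\zz)\to H^3(S,\zz)\cong H^1(C,\zz)(-1)$ is surjective with finite kernel. This gives the isomorphism of Hodge structures. Every curve of genus at most one is a double cover of $\pp^1$. So from now on we assume that $g\geq 2$, and we have to show that $r=1$ and that $C$ is hyperelliptic.

Let $\ell$ be a general fiber of the ruling $S\to C$. By lemma \ref{lem-positive}, $L\cdot\ell>0$. We call a curve in $S$ \emph{vertical} if it lies in a fiber, and \emph{horizontal} otherwise. Vertical curves are rational, and horizontal curves have genus at least $g$.

\begin{claim*}
There is no $\beta\in H^2(\Sigma,\qq)$ such that $\ell\cdot c=\langle\beta,\nu_*c\rangle$ for all irreducible curves $c\subseteq\tilde\Sigma$.
\end{claim*}

\begin{proof}
Otherwise \eqref{eq-mv} would show that the class of $\ell$ comes from $H^2(D,\qq)$, so that it is a non-zero multiple of $c_1(L)$. This is impossible, since $\ell^2=0$ and $L\cdot\ell>0$.
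\end{proof}

Taking $\beta=0$ in the claim, we see that $\tilde\Sigma$ contains a horizontal curve. By lemma \ref{lem-coefficient} each such curve is a component of $\Delta$. On the other hand \eqref{eq-adjunction} gives
\[
\Delta\cdot\ell=2-(r-1)L\cdot\ell .
\]
Hence $r\leq 2$. If a horizontal curve $\sigma$ has coefficient one in $\Delta$, then adjunction on $S$ gives
\begin{equation}\label{eq-genus}
0<2p_a(\sigma)-2=(1-r)L\cdot\sigma-(\Delta-\sigma)\cdot\sigma\leq(1-r)L\cdot\sigma ,
\end{equation}
so that $r\neq 1$. In both cases $r=1$ and $r=2$, it follows that $\tilde\Sigma$ contains exactly one horizontal curve $\sigma$, that $\sigma$ is a section of $S\to C$, and that its coefficient in $\Delta$ is $3-r$.

\medskip
\noindent{\bf Case 1: $\Gamma:=\nu(\sigma)$ is a curve.} Let $k$ be the degree of $\sigma\to\Gamma$. Some vertical curve of $\tilde\Sigma$ maps onto $\Gamma$. Indeed, if not, then the class $\beta$ with value $1/k$ on $\Gamma$ and value $0$ on the other components of $\Sigma$ would contradict the claim. Consequently $\Gamma$ is rational, and $k\geq 2$ because $g>0$.

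A general point of $\Gamma$ has $k$ preimages on $\sigma$ and at least one more on the vertical curve. So at this point $D$ has a local equation $F_0F_1\cdots F_s$ with $s\geq k$, where each $F_i$ is irreducible and vanishes on $\Gamma$, and $F_0$ corresponds to a point of $\sigma$. Let $\Omega$ be a local generator of $\omega_Z$. On the branch $F_0=0$, the generator of $\omega_D$ is
\[
\frac{1}{F_1\cdots F_s}\operatorname{Res}\frac{\Omega}{F_0}.
\]
The pull-back of $\operatorname{Res}(\Omega/F_0)$ to the normalization has order at most zero along $\sigma$. Hence the coefficient of $\sigma$ in $\Delta$ is at least $s$, and
\[
2\leq k\leq s\leq 3-r .
\]
Therefore $r=1$ and $k=2$, and $C\cong\sigma$ is a double cover of a rational curve.

\medskip
\noindent{\bf Case 2: $p:=\nu(\sigma)$ is a point.} Then $L\cdot\sigma=0$, so \eqref{eq-genus} excludes $r=2$. Thus $r=1$ and $\Delta=2\sigma+W$, with $W$ effective and vertical. Assume that $C$ is not hyperelliptic, so that $g\geq 3$. We will derive a contradiction.

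Let $\mmm$ be the maximal ideal of $\sheaf_{D,p}$ and $\omega$ a generator of $\omega_{D,p}$. The form $\nu^*\omega$ has a double pole along $\sigma$. By the vanishing theorem of Grauert and Riemenschneider \cite{gr}, $R^1\nu_*\omega_S=0$. Hence the residue map
\[
M:=\bigl(\nu_*\omega_S(\sigma)\bigr)_p\to H^0(\sigma,\omega_\sigma)
\]
is surjective. Since $\sigma$ is contracted, the elements of $M$ are sections of the dualizing sheaf of the normalization of $D$, and this sheaf is contained in $\omega_D$. So each of them equals $\phi\,\omega$ for some $\phi\in\sheaf_{D,p}$. It has at most a simple pole along $\sigma$, so that $\phi\in\mmm$. If $\phi\in\mmm^2$, then $\phi\,\omega$ has no pole along $\sigma$ and its residue is zero. Therefore
\[
g\leq\dim\mmm/\mmm^2\leq 3 .
\]
It follows that $g=3$, and that there are local coordinates $\phi_1,\phi_2,\phi_3$ on $Z$ at $p$ such that the forms $\phi_i\omega$ lie in $M$ and their residues are a basis of $H^0(\sigma,\omega_\sigma)$.

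Blow up $p$ in $Z$. Let $\hat D$ be the strict transform of $D$ and $t$ a local equation of the exceptional plane. Each $\phi_i$ has order one along $\sigma$, and $[\phi_1:\phi_2:\phi_3]$ restricts to the canonical map of $\sigma$. So $\sigma$ maps birationally onto a smooth quartic $Q\subset\hat D$ in the exceptional plane. In particular the multiplicity $\mu$ of $D$ at $p$ is at least four. Now $\omega=t^{2-\mu}\hat\omega$ for a local generator $\hat\omega$ of $\omega_{\hat D}$, and $\hat\omega$ has order at most zero along $\sigma$. Comparing orders along $\sigma$ gives $-2\leq 2-\mu$. Hence $\mu=4$, and the projectivized tangent cone of $D$ at $p$ is $Q$. Thus $p$ is an isolated singularity of $D$ which is resolved by one blow-up. It follows that $\sigma^2=-4$ and that $\sigma$ is disjoint from $W$.

Every reducible fiber of $S\to C$ contains a $(-1)$-curve disjoint from $\sigma$. Contracting such curves repeatedly, we arrive at a $\pp^1$-bundle over $C$, whose canonical class is numerically $-2\sigma+(2g-2+\sigma^2)\ell=-2\sigma$. So $K_S\equiv-2\sigma+R$, where $R$ is effective and its support is the union of the contracted curves. Comparison with $K_S=-2\sigma-W$ gives $W=R=0$. Hence $S$ is itself a $\pp^1$-bundle. Since $L\cdot\sigma=0$, we have $L\equiv m(\sigma+4\ell)$ on $S$, with $m=L\cdot\ell>0$.

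Consequently $L^3=4m^2>0$, and $L$ has positive degree on every curve in $D$. It has positive degree on every other curve too, because $\cc^3$ contains no compact curves. Every surface in $Z$ belongs to a positive multiple of $L$, so its intersection with $L^2$ is positive. By the Nakai--Moishezon criterion for Moishezon spaces \cite[Theorem 3.11]{kollar-proj}, $Z$ is projective. But then $b_3(Z)=0$ by the classification in \cite{furushima93}, whereas $b_3(Z)=2g=6$. This contradiction completes the proof.
\end{proof}

\subsection{Two Local Lemmas}\label{subsec-local}

\begin{lemma}\label{lem-branch}
Let $P$ be a surface in a smooth threefold, with a singular point of type $A_m$, $m\geq 2$. Let $a_1,\ldots,a_m$ be the chain of exceptional curves of its minimal resolution $\tilde P$. Let $\tilde B\subset\tilde P$ be a smooth curve germ which meets $a_m$ transversally at a point not on $a_{m-1}$, and let $B$ be its image in $P$.
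\begin{enumerate}
\item In suitable local coordinates, $P=V(xy-z^{m+1})$ and $B=V(x,z)$. In particular $B$ is smooth.
\item The strict transform of $P$ in the blow-up of $B$ is obtained from $\tilde P$ by contracting $a_2,\ldots,a_m$ to a point of type $A_{m-1}$.
\item The pull-back to $\tilde P$ of the exceptional divisor of this blow-up is $\tilde B+a_1+\cdots+a_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=V(xy-z^{m+1})$, where $x$, $y$, $z$ vanish along $a_i$ to the orders $i$, $m+1-i$, $1$. The remaining component of the divisor of $y$ on $\tilde P$ meets only $a_1$. So $y$ restricts to a local parameter on $\tilde B$, and there $z=y\beta(y)$ for a holomorphic function $\beta$. Put $z':=z-y\beta(y)$. Then $z^{m+1}=(z')^{m+1}+yG(y,z')$ for a holomorphic function $G$. With $x':=x-G$, the equation of $P$ becomes $x'y=(z')^{m+1}$, and $B=V(x',z')$. This proves (1), and we drop the primes.

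In the chart $x=sz$ of the blow-up, the strict transform of $P$ is $sy=z^m$. In the chart $z=tx$ it is the smooth surface $y=x^mt^{m+1}$. Thus it is normal with one point of type $A_{m-1}$. It is crepant over $P$ by adjunction, so its minimal resolution is $\tilde P$. The function $s=x/z$ is a coordinate on its exceptional curve, which is therefore $a_1$. This proves (2). Finally, the common part of the divisors of $x$ and $z$ on $\tilde P$ is $\tilde B+\sum a_i$, which gives (3).
\end{proof}

The second lemma rests on the following result \cite[Section 5]{reid}.

\begin{thm*}[Reid]
Let $e$ be a smooth rational curve with normal bundle $\sheaf\oplus\sheaf(-2)$ in a complex manifold $Y$ of dimension three, and assume that $e$ does not move in $Y$. Then there is a contraction $\rho:Y\to\bar Y$ of $e$ to an isolated hypersurface singularity. There is a second small resolution $Y^+\to\bar Y$, called the \emph{flop} of $e$, with exceptional curve $e^+\cong\pp^1$. The strict transform $E^+$ of a divisor $E\subset Y$ satisfies $E^+\cdot e^+=-E\cdot e$.
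\end{thm*}

\begin{lemma}\label{lem-flop}
Let $e$ be a smooth rational curve with normal bundle $\sheaf\oplus\sheaf(-2)$ in a complex manifold $Y$ of dimension three. Let $P\supset e$ be a normal surface in $Y$ with $P\cdot e=-1$. Assume that $e$ can be contracted in $P$, and that the resulting normal surface $\bar P$ is smooth. Then the flop of $e$ exists, and the strict transform $P^+$ is isomorphic to $\bar P$.
\end{lemma}

\begin{proof}
A deformation of $e$ has negative intersection with $P$, so it lies in $P$, where $e$ is contractible. Hence $e$ does not move, and Reid's theorem applies. The conormal bundle of $e$ is globally generated and $\sheaf(-P)$ has degree one on $e$. So $R^1\rho_*\sheaf(-P)=0$ by the theorem on formal functions. It follows that $\sheaf_{\bar Y}\to\rho_*\sheaf_P$ is surjective, i.e.\ that $\rho(P)\cong\bar P$.

Embed the germ of $\bar Y$ at its singular point in $(\cc^4,0)$. Since $\bar P$ is smooth, we may assume that $\bar P=V(a,b)$ for two coordinates $a$, $b$. Then $\bar Y=V(aA+bB)$ for some functions $A$, $B$. The common zeros of $a,b,A,B$ are singular points of $\bar Y$, so there is none apart from the origin. Consider
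\[
Y':=\{\mu a=\lambda B,\ \mu b=-\lambda A\}\subset(\cc^4,0)\times\pp^1,
\]
where $[\lambda:\mu]$ are the coordinates of $\pp^1$. The projection $Y'\to\bar Y$ is an isomorphism outside the origin, and its fiber over the origin is contained in $\pp^1$ and is all of $\pp^1$, because $A$ and $B$ vanish at a singular point of $\bar Y$ on $\bar P$. So $Y'$ is a complete intersection which is smooth in codimension one, and hence it is normal.

The strict transform of $\bar P$ in $Y'$ is the Cartier divisor $\lambda=0$. It is isomorphic to $\bar P$ and has degree one on the exceptional curve. Thus $Y'$ and $Y^+$ are normal small modifications of $\bar Y$ on which the strict transform of $\bar P$ is relatively ample. Both of them are therefore $\operatorname{Proj}\bigoplus_{k\geq 0}\sheaf_{\bar Y}(k\bar P)$.
\end{proof}

\subsection{The Existence Theorem}\label{subsec-existence}

Our starting point is one of the projective solutions of Hirzebruch's problem \cite{furushima86}.

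\begin{thm*}[Furushima]
The smooth quintic del Pezzo threefold $V\subset\pp^6$ has a hyperplane section $D_0$ such that $V\setminus D_0\cong\aff^3$, and $D_0$ is a normal quintic del Pezzo surface whose only singular point $p$ is of type $A_4$.
\end{thm*}

Recall that $K_V=-2D_0$. The minimal resolution $T$ of $D_0$ is the blow-up of $\pp^2$ at four infinitely near points \cite[Section 8.5]{dolgachev}. In the usual basis $h,e_1,\ldots,e_4$ of $\operatorname{Pic}T$, the chain of exceptional curves over $p$ is
\[
c_1=e_1-e_2,\quad c_2=e_2-e_3,\quad c_3=e_3-e_4,\quad c_4=h-e_1-e_2-e_3 .
\]
The $(-1)$-curve $e:=e_4$ meets $c_3$ and no other $c_i$. The class $f:=h-e_1$ defines a conic bundle $T\to\pp^1$, of which $c_1$ is a section. Its only singular fiber, which we place over $0\in\pp^1$, is
\[
c_2+2c_3+c_4+2e .
\]
Let $H=-K_T$ be the pull-back of $\sheaf_V(D_0)$ to $T$. Then $H\cdot f=2$ and $H\cdot e=1$.

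\begin{lemma}\label{lem-curve}
Let $C$ be a smooth projective curve with a morphism of degree two to $\pp^1$. Then there is an immersion $\iota:C\to T$, birational onto its image $\tilde\Lambda$, such that $\tilde\Lambda\cdot f=2$. Moreover, $\tilde\Lambda$ meets the singular fiber only at two distinct points of $c_4\setminus c_3$, and it meets $c_4$ transversally there.
\end{lemma}

\begin{proof}
Choose the double cover $\tau:C\to\pp^1$ to be unramified over $0$, and let $\tau^{-1}(0)=\{q,q'\}$. Contracting $e$, $c_3$ and $c_2$ in this order turns $T$ into a $\pp^1$-bundle over $\pp^1$. The three curves go to a single point of the fiber $c_4$. Trivialize the bundle over a Zariski open set which contains $0$ and the branch points of $\tau$, in such a way that this point has fiber coordinate $\infty$.

Choose a rational function $u$ on $C$ which is regular at $q$, $q'$ and the ramification points of $\tau$, such that $u(q)\neq u(q')$ and $du\neq 0$ at each ramification point. The rational map $(\tau,u)$ extends to a morphism $\iota:C\to T$. It is birational onto its image, because $u(q)\neq u(q')$. It is an immersion at the ramification points because $du\neq 0$ there, and elsewhere because $d\tau\neq 0$. The last assertion holds since $\tau$ is unramified at $q$ and $q'$, and $u$ is finite there.
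\end{proof}

\begin{thm}[Main Existence Theorem]\label{thm-existence}
Let $C$ be a smooth projective curve with a morphism of degree two to $\pp^1$. Then there is a primitive compactification $(Z,D)$ of $\cc^3$ such that $D$ is birational to $C\times\pp^1$ and $K_Z=-D$. The isomorphism $Z\setminus D\cong\aff^3$ is algebraic, i.e.\ the coordinate functions are meromorphic on $Z$.
\end{thm}

\begin{proof}
Take $\iota$ as in lemma \ref{lem-curve}, and let $\Lambda\subset D_0$ be the image of $\tilde\Lambda$. We blow up $\Lambda$, flop one curve, and contract the strict transform of $D_0$.

\medskip
\noindent{\bf The blow-up.} Let $\Pi$ be the finite set which consists of $p$ and the singular points of $\Lambda$. Over $V\setminus\Pi$ we blow up the smooth curve $\Lambda\setminus\Pi$. Around each point of $\Pi$ we choose a small ball, in which the branches of $\Lambda$ are smooth and disjoint away from the center. Over this ball we blow up the branches one after another, each time replacing the remaining branches by their strict transforms. The order is as follows.
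\begin{itemize}
\item At a point different from $p$ we use any order. The surface $D_0$ is smooth there, and so are the branches, because $\iota$ is an immersion. Blowing up a branch does not change the surface, so the remaining branches stay smooth.
\item At $p$ we begin with the two branches which come from $\tilde\Lambda\cap c_4$. Lemma \ref{lem-branch} applies to the first of them with the chain $c_1,c_2,c_3,c_4$, and then to the second with the chain $c_2,c_3,c_4$. After these two steps the strict transform of $D_0$ is, over $p$, the surface obtained from $T$ by contracting $c_3\cup c_4$. The other branches at $p$ come from points of $\tilde\Lambda$ on $c_1\setminus c_2$. Their strict transforms are smooth curves in the smooth locus of this surface, and we blow them up in any order.
\end{itemize}
Every center is a smooth curve, and over a punctured ball the result is simply the blow-up of $\Lambda$. So the pieces glue to a compact complex manifold $Y$ with a bimeromorphic morphism $\pi:Y\to V$.

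All fibers of $\pi$ have dimension at most one. Its exceptional divisor $E$ is irreducible, and is birational to $C\times\pp^1$. Let $P$ be the strict transform of $D_0$. Then
\[
\pi^*D_0=P+E,\qquad K_Y=\pi^*K_V+E=-2P-E .
\]
The surface $P$ is obtained from $T$ by contracting $c_3\cup c_4$ to a point of type $A_2$. By lemma \ref{lem-branch}(3), the pull-back of $E$ to $T$ is
\[
\tilde\Lambda+(c_1+c_2+c_3+c_4)+(c_2+c_3+c_4).
\]
We keep the names $e$ and $f$ for the images in $P$ of $e$ and of a general fiber. Since $\tilde\Lambda\cdot f=2$ and $\tilde\Lambda\cdot e=0$, we have $E\cdot f=3$ and $E\cdot e=2$. Together with $H\cdot f=2$ and $H\cdot e=1$ this gives
\begin{equation}\label{eq-numbers}
P\cdot f=-1,\qquad P\cdot e=-1,\qquad K_Y\cdot e=0 .
\end{equation}

\medskip
\noindent{\bf The flop.} The curve $e$ meets the end $c_3$ of the chain $c_4,c_3$. By lemma \ref{lem-branch}(1), at the singular point of $P$ there are coordinates with $P=V(xy-z^3)$ and $e=V(x,z)$. In particular $e$ is a smooth rational curve in $Y$.

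The differential of the equation of $P$ defines a map from the normal bundle $N_e$ to $\sheaf(P)|_e\cong\sheaf(-1)$. This map vanishes only at the singular point of $P$, where it is $y\,dx$ and so vanishes to order one. Its image is therefore $\sheaf(-2)$. By \eqref{eq-numbers}, $N_e$ has degree $-2$, so the kernel is $\sheaf$. The extension splits, and $N_e\cong\sheaf\oplus\sheaf(-2)$.

Contracting $e$ in $P$ amounts to contracting $e\cup c_3\cup c_4$ in $T$. Taken in this order these are $(-1)$-curves, so the resulting surface $\bar P$ is smooth. It is a $\pp^1$-bundle over $\pp^1$, with fiber $c_2$ over $0$. By lemma \ref{lem-flop} the flop $Y^+$ of $e$ exists, and $P^+\cong\bar P$. Since $E^+\cdot e^+=-2$, the flopped curve lies in $E^+$.

\medskip
\noindent{\bf The contraction.} A general fiber $f$ is disjoint from $e$. So by \eqref{eq-numbers} the normal bundle of $P^+$ has degree $-1$ on the fibers of $P^+\to\pp^1$. By the contraction theorem of Nakano and Fujiki \cite{fn}, $Y^+$ is the blow-up of a compact complex manifold $Z$ along a smooth rational curve $\Gamma$, with exceptional divisor $P^+$. Let $D$ be the image of $E^+$. It is irreducible and birational to $C\times\pp^1$, and it contains $\Gamma$ because $E^+\cdot f=3>0$. Hence
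\[
Z\setminus D\cong Y^+\setminus(P^+\cup E^+)\cong Y\setminus(P\cup E)\cong V\setminus D_0\cong\aff^3 .
\]
These isomorphisms come from a bimeromorphic map between $Z$ and $V$. So $Z$ is Moishezon, and the coordinates of $\aff^3$ are meromorphic on $Z$. Finally, $K_Y=-2P-E$ implies that $K_Z=-D$.
\end{proof}

Theorems \ref{thm-structure} and \ref{thm-existence} together give the following

\begin{cor}
A complex torus is the intermediate Jacobian of a Moishezon compactification of $\cc^3$ with $b_2=1$ iff it is the Jacobian of a double cover of $\pp^1$. In particular, every non-negative even integer is the third Betti number of such a compactification. \qed
\end{cor}

\begin{rem}
Let $C$ have positive genus and let $(Z,D)$ be as in theorem \ref{thm-existence}. The order of pole along $D$ is a semidegree on $\cc[x_1,x_2,x_3]$, and its residue field is the function field of $C\times\pp^1$. Since $b_3(Z)\neq 0$, the manifold $Z$ is not projective. Thus $Z$ is a smooth completion of $\aff^3$ with a single semidegree at infinity, and yet it is determined by no degree-like function.
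\end{rem}

\end{document}
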